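\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\lvert \mathcal L \rvert}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\ly}{\mathcal{LL}}
\newcommand{\TG}{\tilde\gamma}
\newcommand{\cp}[1]{\C P^{#1}}
\newcommand{\rp}[1]{\R P^{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}

\begin{document}

\title{Amoebas of curves and real log-inflection points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lang proved that, in a complete linear system on a toric surface, the curves whose amoeba map has a singular critical locus form a semi-algebraic set of pure real codimension $1$. We give an elementary proof, valid for all members of the system. It rests on one observation: a log-inflection point with given position and slope imposes three linear conditions on the curve, and these conditions form a Vandermonde system. The Lyashko-Looijenga map is not needed. Independently, we show that the resultant of the three conditions computes this map, together with its extension to nodal curves.
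\end{abstract}

\section{Introduction}

The amoeba of a curve $\cV$ in a toric surface $X$ is the image of $\cV$ under the moment map, see \cite{GKZ}. By a lemma of Mikhalkin \cite{Mik}, the critical locus of this map on $\cV$ is
\[ S(\cV)=\gamma^{-1}(\rp1), \]
where $\gamma:\cV\to\cp1$ is the logarithmic Gau\ss{} map. So $S(\cV)$ is singular exactly at those ramification points of $\gamma$ where $\gamma$ is real. Ramification points of $\gamma$ are called log-inflection points in \cite{MR}. The classification of the pairs $(\cV,S(\cV))$, undertaken in \cite{La} and \cite{LR}, starts from the following.

\begin{Question}
In a complete linear system $\LL$ of dimension at least $3$, how large is the set $\cS$ of curves with singular critical locus?
\end{Question}

The answer is the main theorem of \cite{La}.

\begin{Theorem}[Lang]
The discriminantal set $\cS$ is semi-algebraic of real codimension $1$, and its maximal stratum is dense in it.
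\end{Theorem}

The original proof is written for smooth curves and goes through the Lyashko-Looijenga map $\ly$, which sends a curve to the branching divisor of $\gamma$. Resultants and Chow varieties of zero-cycles show that $\ly$ is algebraic, and $\cS$ is obtained by pulling back the divisors that meet $\rp1$. Tropical approximation then shows that $\cS$ is not empty, and simple Harnack curves show that it is not everything.

In this paper, we fix the log-inflection point $p$ and its slope $\xi$, and let the curve vary. If $D_\xi$ is the invariant vector field on $(\C^*)^2$ determined by $\xi$, the condition on an equation $f$ of the curve is
\begin{equation}\label{eq:three}
f(p)=D_\xi f(p)=D_\xi^2f(p)=0.
\end{equation}
These equations are linear in $f$, and the monomials diagonalize $D_\xi$. Linear algebra therefore shows that the triples $([f],p,\xi)$ form a manifold which is, generically, locally isomorphic to $\LL$. Asking $\xi$ to be real cuts out a real hypersurface. This replaces all four tools above. A short monodromy argument shows that the image of this hypersurface is dense in $\cS$, with no restriction on the singularities of the curves.

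The same equations give a short proof of the two results of \cite{La} on $\ly$. It is independent of the proof of Theorem 1.

\begin{Theorem}
Up to a fixed factor, $\ly(f)$ is the resultant of $f$, $D_\xi f$ and $D_\xi^2f$, seen as a binary form in $\xi$. In particular, $\ly$ is algebraic and extends, by Lang's formula, to the nodal curves transverse to the toric boundary.
\end{Theorem}

We do not revisit the constructions of curves with a prescribed number of critical ovals in \cite{La} and \cite{LR}.

Several ideas used here come from earlier work. Fibering an incidence variety over the point and the tangent line is the classical approach to flexes of plane curves, see \cite{Har}. Our parametrization of $\cS$ is modelled on the Horn-Kapranov uniformization of discriminants \cite{Kap}. The equations $f=D_\xi f=0$ for the fibers of $\gamma$ appear in \cite{MP} and \cite{La}, and \cite{MP} has a second-order criterion for ramification. Lang computes $\ly$ as a factor of the resultant of $f$, $D_\xi f$ and their Jacobian determinant; we replace this determinant by $D_\xi^2f$, which is linear in $f$. Resultants of successive directional derivatives are used for ordinary flexes in \cite{BDSW}, and Section \ref{sec:ll} is a logarithmic version of Pl\"ucker's count of the flexes absorbed by a node.

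\tableofcontents
\setcounter{Theorem}{0}

\section{Setting and statements}

\subsection{Curves in toric surfaces}\label{sec:toric}

Let $\Delta\subset\R^2$ be a convex lattice polygon of dimension $2$. Put $A:=\Delta\cap\Z^2$ and $N:=|A|-1$, and assume throughout that $|A|\geq4$. The monomials $z^aw^b$ with $(a,b)\in A$ embed $T:=(\C^*)^2$ in $\cp N$. Let $X$ be the closure of $T$, and $X^\infty:=X\setminus T$. The linear system $\LL\simeq\cp N$ consists of the classes $[f]$ of non-zero polynomials
\[ f=\sum_{(a,b)\in A}c_{ab}z^aw^b . \]
We write $\cV(f)$ for the closure in $X$ of the zero set of $f$ in $T$. \emph{Generic} means outside a proper algebraic subset.

Given an edge of $\Delta$, a monomial change of coordinates and a translation put this edge on $\{b=0\}$ and $\Delta$ in $\{b\geq0\}$. Then $A$ meets $\{b=1\}$. Indeed, two consecutive lattice points of the edge and a lowest point of $A$ off the edge span a triangle with no other lattice point, whose area is $1/2$ by Pick's formula. In the resulting \emph{edge chart} $\C^*\times\C$ of $X$, the boundary is $\{w=0\}$ and
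\begin{equation}\label{eq:edge}
f=f_0(z)+wf_1(z)+\cdots .
\end{equation}

Call $f$ \emph{transverse} if every vertex of $\Delta$ occurs in $f$ and, for every edge, the roots of $f_0$ in $\C^*$ are simple. Among the transverse curves, let $\cU$ be the set of smooth ones and $\cN$ the set of those with at worst nodes. Both sets are Zariski open and dense in $\LL$.

\subsection{The logarithmic Gau\ss{} map}

We use the local coordinates $x=\log z$ and $y=\log w$, so that $f_x=z\partial_zf$ and $f_y=w\partial_wf$. Where $f=0$ and $df\neq0$, put
\[ \gamma_f:=[f_x:f_y]. \]
This depends only on the curve, and a monomial change of coordinates composes it with a real M\"obius transformation. For any $f$, we obtain a holomorphic map $\TG_f:\tilde\cV(f)\to\cp1$ on the normalization of the reduced curve. A component on which $\TG_f$ is constant is a line in the coordinates $(x,y)$, hence a translated subtorus. It is called a \emph{binomial cylinder}. A \emph{ramification point} is an isolated zero of $d\TG_f$, and its image is a \emph{branching point}.

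As in \cite{La}, set $S(f):=\TG_f^{-1}(\rp1)$, and let $\cS$ be the set of $[f]\in\LL$ for which $S(f)$ is singular. Near a point of $S(f)$ where $\TG_f$ has local degree $n$, this set consists of $n$ crossing arcs. A binomial cylinder contributes a whole smooth component. Hence
\[ \cS=\{[f]\in\LL \mid \TG_f \text{ has a branching point on } \rp1\}. \]
The \emph{maximal stratum} of $\cS$ is the set of points near which $\cS$ is a smooth real hypersurface.

\subsection{Main results}

\begin{Theorem}\label{thm:sa}
The set $\cS\subset\LL$ is semi-algebraic of real codimension $1$, and its maximal stratum is dense in $\cS$. Moreover, $\cS\cap\cU$ is closed in $\cU$.
\end{Theorem}

This is \cite[Theorem 1]{La}, where $\cS$ is described as the closure of its maximal stratum. That closure has to be a relative one, in $\cS$ or in $\cU$: the set $\cS$ need not be closed in $\LL$, nor even among smooth curves, see Section \ref{sec:square}.

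For the second statement, let $[f]\in\cN$, and let $s$ be the sum of the points of $\tilde\cV(f)$ lying over nodes. For a component $C$ of $\tilde\cV(f)$, let $B_C$ be the branching divisor of $\TG_f|_C$ if this map is not constant, and put $B_C:=-2\cdot\TG_f(C)$ otherwise. Lang's formula reads
\begin{equation}\label{eq:ll}
\ly(f):=\sum_C B_C+3\cdot(\TG_f)_*s .
\end{equation}
On $\cU$, this is the branching divisor of $\gamma_f$. Let $B_\Delta$ be the divisor on $\cp1$ formed by the directions of the edges of $\Delta$, weighted by lattice length. Let $R_X$ be the Chow form of $X$, that is, the resultant of three polynomials supported in $A$. For $\xi=[u:v]$, put
\[ D_\xi:=v\,\partial_x-u\,\partial_y . \]

\begin{Theorem}\label{thm:ll}
For $[f]\in\cN$, the binary form $R_X(f,D_\xi f,D_\xi^2f)$ in $(u,v)$ is non-zero and has divisor $\ly(f)+B_\Delta$. Consequently, \eqref{eq:ll} defines an algebraic map from $\cN$ to the space $\cp m$ of effective divisors of degree $m:=3\deg X-\deg B_\Delta$ on $\cp1$.
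\end{Theorem}

This gives \cite[Theorems 3 and 4]{La}. The proof of the latter also restricts to transverse curves, and \eqref{eq:ll} does require this, see Section \ref{sec:triangle}.

\section{Log-inflection points}

We identify $t\in\C$ with $[t:1]$, so that $D_t=\partial_x-t\partial_y$. The slope $\infty$ is reduced to $0$ by exchanging $z$ and $w$.

\subsection{Three linear equations}

\begin{Lemma}\label{lem:flex}
Let $p\in T$ satisfy $f(p)=0$ and $df(p)\neq0$. Then $\gamma_f(p)=\xi$ if and only if $D_\xi f(p)=0$. In that case, the conditions $d\gamma_f(p)\neq0$ and $D_\xi^2f(p)\neq0$ are equivalent, and they mean that $p$ is a non-degenerate solution of $f=D_\xi f=0$.
\end{Lemma}

\begin{proof}
The first assertion is the definition of $\gamma_f$. If $\gamma_f(p)=t$, then $f_y(p)\neq0$ and $D_tf=f_y\cdot(\gamma_f-t)$ on the curve near $p$. Differentiate this identity along $D_t$, which spans the tangent line of the curve at $p$.
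\end{proof}

The operator $D_t$ multiplies $z^aw^b$ by $\lambda_t(a,b):=a-tb$. Hence, at $p=(z,w)$,
\[ D_t^kf(p)=\sum c_{ab}z^aw^b\,\lambda_t(a,b)^k
\qquad\text{and}\qquad f_y(p)=\sum c_{ab}z^aw^b\,b . \]
As linear forms in $f$, \emph{these satisfy the same linear relations as the functions $\lambda_t^k$ and $b$ on $A$.}

Let $E\subset\cp1$ consist of $\infty$, the values $t$ for which $\lambda_t$ is not injective on $A$, and those for which $\lambda_t^2$ agrees on $A$ with an affine function. This set is finite. Indeed, three distinct squares $\lambda_t^2$ span the quadratic forms in $(a,b)$. If all three were affine on $A$, the affine functions on $A$ would form an algebra separating points. Its dimension would then be $|A|\geq4$ instead of $3$.

Define
\begin{align*}
J&:=\{([f],p,t)\in\LL\times T\times(\cp1\setminus E)\mid f(p)=D_tf(p)=D_t^2f(p)=0\},\\
I&:=\{([f],p,t)\in J\mid f_y(p)\neq0,\ D_t^3f(p)\neq0\}.
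\end{align*}
Let $\rho:I\to\LL$ be the projection, and put $W:=\rho(I\cap\{t\in\R\})$.

\begin{Proposition}\label{prop:wall}
The variety $J$ is smooth and irreducible of dimension $N$, the subset $I$ is dense in $J$, and $\rho$ is a local biholomorphism. The set $W$ is a non-empty, semi-algebraic, immersed real hypersurface contained in $\cS$.
\end{Proposition}

\begin{proof}
Let $t\notin E$. The functions $1,\lambda_t,\lambda_t^2,\lambda_t^3$ are independent on $A$, by Vandermonde's determinant. So are $1,\lambda_t,\lambda_t^2,b$, because $1,\lambda_t,b$ is a basis of the affine functions. Therefore $J$ is a $\cp{N-3}$-bundle over $T\times(\cp1\setminus E)$, and $I$ is obtained by removing two hyperplanes from each fiber (these are empty if $N=3$). In particular, $I\cap\{t\in\R\}$ is a non-empty smooth real hypersurface of $I$.

At a point of $I$, the derivatives of $(f,D_tf,D_t^2f)$ along $\partial_y$, $\partial_t$ and $D_t$ are the columns of
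\[ \begin{pmatrix} f_y&0&0\\ *&-f_y&0\\ *&*&D_t^3f\end{pmatrix}. \]
This matrix is invertible, so $(p,t)$ is locally a holomorphic function of $[f]$. Thus $\rho$ is a local biholomorphism and $W$ is an immersed hypersurface. It is semi-algebraic by the Tarski-Seidenberg theorem.

Finally, on $I$ we have $\gamma_f(p)=t$ and $d\gamma_f(p)=0$ by Lemma \ref{lem:flex}. The map $\gamma_f$ is not constant near $p$, since the curve would then be an orbit of $D_t$ and $D_t^3f(p)$ would vanish. Hence $W\subset\cS$.
\end{proof}

\subsection{Generic curves}

\begin{Lemma}\label{lem:gen}
Fix $\xi_0\in\cp1$. For generic $[g]\in\cU$, every ramification point $p$ of $\gamma_g$ lies in $T$, and $t:=\gamma_g(p)$ satisfies $t\neq\xi_0$ and $([g],p,t)\in I$.
\end{Lemma}

\begin{proof}
In an edge chart \eqref{eq:edge}, the polynomial $g_1$ is generically non-zero at the roots $z_0\in\C^*$ of $g_0$, because $A$ meets $\{b=1\}$. Near $(z_0,0)$, the function $w$ is a coordinate on the curve and
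\[ \frac{g_y}{g_x}=\frac{g_1(z_0)}{z_0\,g_0'(z_0)}\,w+O(w^2). \]
So there is no ramification on $X^\infty$.

Next, a given $t$ is not a branching point for generic $g$. If $\lambda_t$ takes at least three values on $A$, the equations \eqref{eq:three} are independent, and the classes $[g]$ that satisfy them at some $p\in T$ form a set of dimension at most $2+(N-3)<N$. If $\lambda_t$ takes only two values, every $D_t^kg$ is a combination of $g$ and $D_tg$. Then $g$ vanishes on the orbit of $D_t$ through any solution $p$, so $\gamma_g$ is constant near $p$.

Apply this to the finitely many $t\in E\cup\{\xi_0\}$. The remaining ramification points give points of $J$, by Lemma \ref{lem:flex}. They lie in $I$ for generic $g$, since $\dim(J\setminus I)<N$.
\end{proof}

\section{Semi-algebraicity of the discriminantal set}

By Proposition \ref{prop:wall} and Lemma \ref{lem:gen}, the sets $\cS$ and $W$ agree outside a proper algebraic subset of $\LL$. We now treat all the remaining curves at once.

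\begin{Proposition}\label{prop:dense}
We have $\cS\subset\overline W$.
\end{Proposition}

\begin{proof}
Let $q$ be a ramification point of $\TG_f$ with value $\xi_0\in\rp1$. Write $f=hk$, where $h$ is an irreducible equation of the component carrying $q$. We may assume that $h$ does not divide $k$. Otherwise, we add to $k$ an arbitrarily small multiple of one of its monomials, which keeps $[f]$ in $\LL$ and does not affect $q$.

We first show that the branching point persists. Let $B$ be a small closed disc centered at $\xi_0$, and let $\xi(\theta)$, $0\leq\theta\leq1$, run once around $\partial B$. Near $q$, the map $\TG_f$ has the form $\sigma\mapsto\sigma^n$ with $n\geq2$. So the loop lifts to a path $p(\theta)$ with \emph{distinct} endpoints. As $B$ is small, this path lies in $T$, and neither $df$ nor $d\gamma_f$ vanishes on it. By Lemma \ref{lem:flex}, it consists of non-degenerate solutions of $f=D_{\xi(\theta)}f=0$. By the implicit function theorem, $\partial B$ still has a lift with distinct endpoints under $\TG_g$ for all $g$ close to $f$. Since an unramified covering of a disc is trivial, $\TG_g$ has a branching point in $B$.

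It remains to make this branching point real. Choose a pencil $f+\tau g$ whose members satisfy Lemma \ref{lem:gen} for all but finitely many $\tau$, and put
\[ \Gamma:=\{(\tau,t)\mid t\neq\xi_0 \text{ and } ([f+\tau g],p,t)\in I \text{ for some } p\}. \]
This set is constructible and has finite fibers over $\tau$. By the previous paragraph, it accumulates at $(0,\xi_0)$. So it is an algebraic curve up to finitely many points, and it has a holomorphic branch $(\tau(\sigma),t(\sigma))$ that passes through $(0,\xi_0)$ at $\sigma=0$ and lies in $\Gamma$ for small $\sigma\neq0$. The map $t(\sigma)$ is not constant, hence it is open. It therefore takes real values at arbitrarily small $\sigma\neq0$. For these $\sigma$, we have $[f+\tau(\sigma)g]\in W$.
\end{proof}

We use the standard properties of semi-algebraic sets from \cite{BCR}. One of them is Hardt's theorem \cite[Theorem 9.3.2]{BCR}: a semi-algebraic family is topologically trivial over each piece of some finite semi-algebraic partition of the parameter space. In particular, the number $b_0$ of connected components is a semi-algebraic function of the parameters.

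\begin{proof}[Proof of Theorem \ref{thm:sa}]
Translate $\Delta$ into the positive quadrant. For a polynomial $h$ of bounded degree, $\xi\in\rp1$ and $\varepsilon>0$, consider
\[ Y:=\{p\in T\mid h(p)=0,\ dh(p)\neq0,\ \dist(\gamma_h(p),\xi)=\varepsilon\}, \]
where $\dist$ is the chordal distance. For small $\varepsilon$, this is a union of circles, one around each point of $\TG_h^{-1}(\xi)$ on a simple non-binomial component. Each circle covers its image with the local degree of $\TG_h$ at that point. Hence $[f]\in\cS$ if and only if there are a factor $h$ of $f$ and a point $\xi\in\rp1$ such that, for all small $\varepsilon$, some fiber of $\gamma_h|_Y$ has more than $b_0(Y)$ points. By the theorems of Hardt and Tarski-Seidenberg, $\cS$ is semi-algebraic.

By Propositions \ref{prop:wall} and \ref{prop:dense}, we have
\[ W\subset\cS\subset\overline W . \]
Taking the closure does not change the dimension of a semi-algebraic set. So $\cS$ is non-empty and has dimension $2N-1$ near each of its points. The points where $\cS$ is not a smooth hypersurface form a subset of smaller dimension, and therefore the maximal stratum is dense.

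Finally, the curves of $\cU$ form a smooth proper family. On each of them, the hyperplane sections $f_x$ and $f_y$ have no common zero, so $\gamma$ is holomorphic on the family. It is not constant on any component of a fiber, since both hyperplanes meet that component. Thus $\cS\cap\cU$ is the image of the closed set $\{d\gamma_f(p)=0,\ \gamma_f(p)\in\rp1\}$ under a proper map, and it is closed in $\cU$.
\end{proof}

\section{The Lyashko-Looijenga mapping}\label{sec:ll}

We recall the basic properties of Chow forms, see \cite[Chapters 3 and 4]{GKZ}. For an irreducible variety $Z\subset\cp N$, the form $R_Z$ is a polynomial in $\dim Z+1$ linear forms, of degree $\deg Z$ in each. For a point, it is evaluation at that point. If $g$ does not vanish on $Z$, then $R_Z(g,\cdot)$ is, up to a non-zero constant, the product of the Chow forms of the components of $Z\cap\{g=0\}$, taken with multiplicities.

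\begin{proof}[Proof of Theorem \ref{thm:ll}]
Fix $[f]\in\cN$ and write $\gamma$ for $\TG_f$. Up to a constant, our binary form is the product of the forms $r_C:=R_C(D_\xi f,D_\xi^2f)$, of degree $3\deg C$, over the components $C$ of the curve. On the normalization of $C$, let $s_C$ be the sum of the points over nodes, and $\infty_C$ the sum of the points over $X^\infty$. For $q\in s_C$, let $q'$ be the other point over the same node. The quadratic form $\xi\mapsto D_\xi^2f(q)$ is the Hessian of the node, so its roots are $\gamma(q)$ and $\gamma(q')$. We claim that
\begin{equation}\label{eq:claim}
\dv r_C=\sum_{q\in s_C}\big(\gamma(q)+\gamma(q')\big)+B_C+\gamma_*(s_C+\infty_C).
\end{equation}

Choose a local parameter on $C$, denote derivatives by dots, and write $\gamma=[u:v]$ where $u$ and $v$ have no common zero. Near $X^\infty$ we use an edge chart. This is harmless, as multiplying $f$ by a monomial changes $(f,D_\xi f,D_\xi^2f)$ by an invertible triangular matrix. We have
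\[ (f_x,f_y)=\mu\cdot(u,v),\qquad(\dot x,\dot y)=\nu\cdot(v,-u) \]
for some functions $\mu$ and $\nu$. Since the curve is nodal and transverse, $\dv\mu=s_C$ and $\dv\nu=-\infty_C$. Differentiating the first identity and pairing it with $(v,-u)$ gives
\begin{equation}\label{eq:hess}
\nu H=\mu\,(\dot uv-u\dot v),\qquad\text{where } H:=v^2f_{xx}-2uvf_{xy}+u^2f_{yy}.
\end{equation}
Note that $H(q)=D_\xi^2f(q)$ for $\xi=\gamma(q)$.

Suppose that $\gamma$ is not constant on $C$. Then $D_\xi f$ cuts out the divisor $s_C+\gamma^*\xi$. So, locally in $\xi$ and up to a unit,
\[ r_C(\xi)=\prod_{q\in s_C}D_\xi^2f(q)\cdot\prod_{q\in\gamma^*\xi}H(q). \]
(The unit is $R_C(D_\xi f,g)$, where $g$ is a linear form trivializing $\mathcal L$ near these points.) The first product accounts for the sum in \eqref{eq:claim}. The second is the norm of $H$, whose divisor is $\gamma_*\dv H$. By \eqref{eq:hess}, this equals $B_C+\gamma_*(s_C+\infty_C)$.

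Suppose now that $\gamma$ is constant on $C$. For $\xi\neq\gamma(C)$, the section $D_\xi f$ cuts out $s_C$. Hence $\deg C=\deg s_C$, and away from $\gamma(C)$ the divisor of $r_C$ is the sum in \eqref{eq:claim}. That sum has degree $2\deg s_C$, so the rest of $\dv r_C$ is $\deg s_C\cdot\gamma(C)$. This agrees with \eqref{eq:claim} because $\deg\infty_C=2$.

Now add up \eqref{eq:claim} over all $C$. The sums over $s_C$ contribute $2\gamma_*s$. At a boundary point, $\gamma$ is the direction of the corresponding edge, so the terms $\gamma_*\infty_C$ contribute $B_\Delta$. The total is $\ly(f)+B_\Delta$. Dividing $R_X(f,D_\xi f,D_\xi^2f)$ by a fixed form with divisor $B_\Delta$, we obtain a form with divisor $\ly(f)$. Its coefficients are polynomials in $f$ with no common zero on $\cN$.
\end{proof}

\section{Examples}

When $|A|=4$, the equations \eqref{eq:three} at $p=(1,1)$ have, for $t\notin E$, the unique projective solution
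\[ c_i=\prod_{j\in A\setminus\{i\}}\big(\lambda_t(i)-\lambda_t(j)\big)^{-1},\qquad i\in A . \]
The set $W$ consists of the toric translates of these curves for real $t$.

\subsection{The unit square}\label{sec:square}

Here $E=\{0,\pm1,\infty\}$ and
\[ \frac{c_{00}c_{11}}{c_{10}c_{01}}=\Big(\frac{t+1}{t-1}\Big)^2 . \]
So $1+z+w+\alpha zw$ lies in $W$ exactly when $\alpha>0$ and $\alpha\neq1$, which is the wall computed in \cite{La}. At $\alpha=0$, the curve is smooth and $\gamma=[z:w]$ is an isomorphism. This curve lies in $\overline\cS$ but not in $\cS$.

\subsection{The triangle with vertices $(0,0)$, $(2,0)$, $(0,1)$}\label{sec:triangle}

Here $c_{00}c_{20}/c_{10}^2=(t+1)^2/(4t(t+2))$ is real on $W$. By Proposition \ref{prop:dense}, the set $\cS$ avoids a neighborhood of $1+z+iz^2$. In this neighborhood, the curves containing a binomial cylinder form the set $\{c_{01}=0\}$, of real codimension $2$. So the density statement would be false if binomial cylinders were counted as singularities of $S(f)$.

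Finally, the smooth curve $(1+z)^2+w=0$ is tangent to $X^\infty$, and its logarithmic Gau\ss{} map is an isomorphism. The right-hand side of \eqref{eq:ll} is then zero, whereas $m=2$. Hence transversality cannot be dropped from Theorem \ref{thm:ll}.

\end{document}
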